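\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\OKh}{\mathit{OKh}}
\newcommand{\HM}{\widetilde{\mathit{HM}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\Hz}{\widetilde H_0}
\newcommand{\ahm}{\alpha_{\mathit{HM}}}
\newcommand{\ahf}{\alpha_{\mathit{HF}}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\ld}{\mathsf d}
\newcommand{\Tors}{\mathrm{Tors}}
\DeclareMathOperator{\rk}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Odd Khovanov-type homologies of null homologous links in $\mathbb{RP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

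\begin{abstract}
We define odd Khovanov-type homologies over $\Z$ for null homologous links in $\rp3$. They depend on two graded groups and two maps with $f\circ g=2$. One of them is the second page of a spectral sequence over $\Z$ which converges to the Floer homology of a branched double cover, and whose later pages are also link invariants. This strengthens a theorem of Chen over $\F$. The resulting rank bound is exact for alternating links, where Chen's can be too large by an arbitrary factor. We also show that the odd cube of resolutions does not extend to homologically nontrivial links.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology was carried from $S^3$ to $\rp3$ by Asaeda, Przytycki and Sikora \cite{APS} over $\F$, and by Gabrov\v sek \cite{Ga} over $\Z$. For a null homologous link $L\subset\rp3$, Chen \cite{Ch} generalized the first theory to a family of invariants over $\F$, indexed by \emph{dyads}: pairs of graded vector spaces with maps in both directions whose two composites vanish. Such a link has an even and an odd branched double cover, $\Sigma_0(L)$ and $\Sigma_1(L)$. Extending work of Ozsv\'ath and Szab\'o \cite{OS}, Chen gave a spectral sequence from his homology for a particular dyad $\ahf$ to $\HF(-\Sigma_0(L);\F)$.

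In $S^3$, the integral version of the spectral sequence starts from odd Khovanov homology. This was conjectured by Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS} and recently proved by Qiu and Ye \cite{QY}, following Bloom \cite{Bl2} and Scaduto \cite{Sc}. The later work in $\rp3$ that we know of, such as \cite{MW,Ya,RY,Ru,BS}, concerns the even theory or is done over $\F$.

In the first half of this paper we construct odd Khovanov homology in $\rp3$. The input is an \textbf{odd dyad} $\alpha=(U_0,U_1,f,g)$: two finitely generated free graded abelian groups, with maps $f:U_0\to U_1$ and $g:U_1\to U_0$ of degree zero such that
\[f\circ g=2.\]
Nothing is required of $g\circ f$. For each $i\in\{0,1\}$ we define a chain complex, with explicit signs, whose homology is denoted $\OKh_i^\alpha(L)$.

\begin{theorem}\label{thm:inv}
For each odd dyad $\alpha$, the bigraded groups $\OKh^\alpha_i(L)$ are invariants of oriented null homologous links in $\rp3$.
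\end{theorem}

For $\alpha_0=(\Z,0,0,0)$, the sum of the two complexes is an integral lift of the reduced complex of \cite{APS}. In general, our complex mod $2$ has a two-step filtration whose associated graded complex is one of Chen's (Proposition \ref{prop:mod2}). Exterior algebras built from a Tait graph were used to describe odd Khovanov homology in $S^3$ by Bloom \cite{Bl1}, and were extended to hyperplane arrangements by Dancso and Licata \cite{DL}. What is needed in $\rp3$ is to use only the orientation-preserving cycles of the graph. This is the source of the $2$ above.

In the second half we use the odd dyad $\ahm$. Here $U_0$ has basis $\la,\lb,\lc,\ld$ in degrees $1,0,0,-1$, the group $U_1$ is $\Z$ in degree $0$, and
\[f(\la)=f(\ld)=0,\qquad f(\lb)=f(\lc)=1,\qquad g(1)=\lb+\lc.\]
We work with the tilde version $\HM$ of monopole Floer homology. It is isomorphic to $\HF$ by \cite{KLT,CGH,Ta}; see \cite[Section 1]{QY}.

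\begin{theorem}\label{thm:ss}
Let $L\subset\rp3$ be a null homologous link and let $i\in\{0,1\}$. There is a spectral sequence over $\Z$ with
\[E^2=\OKh_i^{\ahm}(L)\ \Longrightarrow\ \HM(-\Sigma_i(L))\cong\HF(-\Sigma_i(L)).\]
\end{theorem}

The analytic input is the link surgery spectral sequence of Qiu and Ye, and our task is to compute its first differential with signs. Reducing mod $2$ and refining the filtration recovers a spectral sequence from Chen's homology. The next two theorems also use the chain-level properties of the link surgery complex recorded in Section \ref{sec:input}.

\begin{theorem}\label{thm:pages}
For $r\ge2$, the page $(E^r,d^r)$ in Theorem \ref{thm:ss}, with its homological grading, is up to isomorphism an invariant of $L$.
\end{theorem}

Over $\F$ and in $S^3$, this is due to Baldwin \cite{Ba} and Bloom \cite{Bl2}. Over $\Z$ it is conjectured for $S^3$ in \cite[Remark 1.8]{QY}, and our proof covers that case too.

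\begin{theorem}\label{thm:sharp}
Let $L$ and $i$ be as above.
\begin{enumerate}
\item If $L$ has an alternating diagram whose complementary regions are discs, then over any field of characteristic different from $2$,
\[\dim\OKh_i^{\ahm}(L)=\dim\HM(-\Sigma_i(L))=|H_1(\Sigma_i(L))|.\]
\item For every $L$, the spectral sequence has a direct summand
\[\OKh_i^{\alpha_0}(L)^{\oplus2}\ \Longrightarrow\ \bigoplus_{\mathfrak s\in\mathfrak S}\HM(-\Sigma_i(L),\mathfrak s),\]
where $\mathfrak S\subset\mathrm{Spin}^c(\Sigma_i(L))$ is one of the two orbits of the kernel of $H_1(\Sigma_i(L))\to H_1(\rp3)$.
\end{enumerate}
\end{theorem}

There are links for which the number in (1) is $4$, while Chen's homology is arbitrarily large. Part (2), taken mod $2$, relates the original theory of \cite{APS} to Floer homology with no extra input.

One would like all of this for every link in $\rp3$. A homologically nontrivial link has no branched double cover, but the edge maps of \cite{ORS} still make sense for its diagrams. Proposition \ref{prop:no} shows that in general they cannot be made into a complex over any ring in which $2\ne0$.

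The paper is organized as follows. Sections \ref{sec:cube}--\ref{sec:well} define the homology and prove Theorem \ref{thm:inv}. Sections \ref{sec:mod2}--\ref{sec:other} treat reduction mod $2$, alternating links and homologically nontrivial links. Section 3 describes the covers, recalls the Floer theory that we need, computes $d^1$, and proves the other three theorems.

\section{Definition of the homology}

Links are nonempty and oriented. We identify $\rp3\setminus\{*\}$ with the twisted $I$-bundle over $\rp2$, and use the conventions of \cite{Ch} for $0$- and $1$-smoothings. A diagram $D\subset\rp2$ of a null homologous link $L$ has two checkerboard colorings. We give a coloring the index $i\in\{0,1\}$ if the fiber over a white point, closed up through $*$, has linking number $i$ mod $2$ with $L$. Thus the white regions form the set $R_i$ of \cite{Ch}. Reidemeister moves preserve $i$. From now on all diagrams are colored.

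\subsection{The cube of resolutions}\label{sec:cube}

A \textbf{shading} is a compact subsurface $B\subset\rp2$ with nonempty boundary. For a state $s\in\{0,1\}^n$ of $D$, the black part of the smoothing is a shading $B_s$. Each circle of $\partial B$ is two-sided, and so bounds a disc in $\rp2$. Hence the regions and the circles are the vertices and edges of a tree. One region is a punctured projective plane, and the others are planar. Set $e(B)=0$ if $B$ is orientable and $e(B)=1$ otherwise. This is Chen's encircling number of a white point.

\begin{definition}
For a shading $B$, let
\begin{gather*}
Z(B)=\ker\big(w_1:H_1(B;\Z)\to\Z/2\big),\\
T(B)=\Lambda^*\big(\Hz(B)\oplus Z(B)\big),\qquad N(B)=\Hz(B)\oplus Z(B)^*.
\end{gather*}
The summand $\Lambda^p\Hz\otimes\Lambda^rZ$ of $T(B)$ has quantum degree $(\rk\Hz-2p)+(2r-\rk Z)$.
\end{definition}

If $\partial B$ has $k$ circles, then $\rk N(B)=k-1+e(B)$. Let $\Hz(B)$ act on $T(B)$ by left multiplication, and $Z(B)^*$ by contraction. Then $T(B)$ is a free module of rank one over $\Lambda^*N(B)$. It is generated by a generator $\theta$ of the top exterior power of $Z(B)$.

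\subsection{The differential}\label{sec:diff}

An \textbf{arc} for $B$ is an embedded arc which meets $\partial B$ exactly in its endpoints. It determines a \textbf{saddle} $B\to B'$: we attach a band to $B$ along a white arc, and cut $B$ along a black one. Choose a co-orientation of each black arc $\gamma$, and let $\gamma^*\in H^1(B)$ be intersection with $\gamma$. We say that $\gamma$ \textbf{separates} if $B'$ has more components than $B$, or equivalently if $\gamma^*=0$. Define $\varphi:T(B)\to T(B')$ as follows.
\begin{enumerate}
\item For a white arc, $\varphi$ is induced by the inclusion $B\subset B'$.
\item For a separating black arc, let $u_\gamma\in\Hz(B')$ be the component on its positive side minus the component on its negative side. Then $T(B)=T(B')/(u_\gamma)$. Set $\varphi(\omega)=u_\gamma\wedge\tilde\omega$ for any lift $\tilde\omega$ of $\omega$.
\item For a nonseparating black arc, $Z(B')$ is the kernel of $\gamma^*$ on $Z(B)$. Let $\varphi$ be contraction with $\gamma^*$, which takes values in $T(B')\subset T(B)$.
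\end{enumerate}

In case (3), $\gamma^*$ maps $H_1(B)$ onto $\Z$ with kernel $H_1(B')$. It follows that $\gamma^*(Z(B))=\Z$ if $e(B)=e(B')$. If $e$ drops from $1$ to $0$, which happens only in case (3), then $\gamma^*\equiv w_1$ mod $2$ and $\gamma^*(Z(B))=2\Z$. Put $\psi=\frac12\varphi$ when $e$ drops, and $\psi=\varphi$ otherwise. The map $\psi$ is always integral.

\begin{lemma}\label{lem:module}
For a saddle $B\to B'$, one of the lattices $N(B),N(B')$ is the quotient of the other by a primitive vector $\kappa$. Call the saddle \textbf{lowering} if $N(B')$ is the quotient, and \textbf{raising} otherwise. The map $\psi$ has degree $-1$. It commutes with the action of the larger lattice if the arc is white, and anticommutes with it if the arc is black. Moreover $\psi(\theta)=\pm\theta'$ for a lowering saddle, and $\psi(\theta)=\pm\kappa\theta'$ for a raising one.
\end{lemma}

\begin{proof}
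Write the two shadings as $B^-\subset B^+$, so that $B^+$ is $B^-$ with a band. If the band joins two components, then $Z$ is unchanged and $\Hz(B^-)\to\Hz(B^+)$ is the quotient by a primitive vector. Otherwise $\Hz$ is unchanged, and restriction $Z(B^+)^*\to Z(B^-)^*$ is such a quotient. The rest follows from the definitions, since in case (3) $\psi$ is contraction with a primitive functional.
\end{proof}

By the rank formula, a saddle merges or splits circles if it preserves $e$, and is a $1\to1$ bifurcation otherwise.

\begin{lemma}\label{lem:square}
Let $\beta,\gamma$ be disjoint arcs for $B$. The two composites of maps $\varphi$ around the resulting square are equal if at least one arc is white, and opposite if both are black. They are zero exactly when one arc, say $\beta$, is white, and $\gamma$ is a black arc which separates $B$ but not $B\cup\beta$. In this case the four endpoints alternate on a single circle.
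\end{lemma}

We call a square of the last kind \textbf{vanishing}.

\begin{proof}
If both arcs are white, both composites are induced by the same inclusion, and send $1$ to $1$.

Let $\beta$ be white and $\gamma$ black. If $\gamma$ separates neither $B$ nor $B\cup\beta$, both composites are contraction with $\gamma^*\neq0$ followed by inclusion. If it separates both, they are multiplication by $u_\gamma\ne0$. In the remaining case $\gamma^*$ vanishes on $H_1(B)$ and attaching $\beta$ kills $u_\gamma$, so both composites are zero. The ends of the separating arc $\gamma$ lie on one circle $C$. So do those of $\beta$, because a white and a black region share at most one circle. As $\beta$ joins the two sides of $\gamma$, this circle is $C$ and the endpoints alternate.

Let both arcs be black. Suppose first that neither separates, but their union cuts a component in two. Reversing a co-orientation negates both composites, so we may co-orient both arcs towards the same piece. Then $u_\beta=u_\gamma$ and $\beta^*=-\gamma^*$, so the composites $u_\beta\wedge\iota_{\gamma^*}$ and $u_\gamma\wedge\iota_{\beta^*}$ are opposite and nonzero. In all other cases each arc acts by the same operator on both routes. We get two independent multiplications, two independent contractions, or one of each. These anticommute and have nonzero product.
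\end{proof}

Give each crossing the color of the arc which turns its $0$-smoothing into its $1$-smoothing. Number the crossings with the white ones first.

\begin{definition}
For an odd dyad $\alpha$, let
\[C^\alpha(D)=\bigoplus_s U_{e(B_s)}\otimes T(B_s).\]
The summand of $s$ has homological degree $|s|-n_-$, and its quantum degree is shifted by $|s|+n_+-2n_-$. Here $|s|=\sum s_j$, and $n_\pm$ count the positive and negative crossings. An edge carries the map $1\otimes\psi$, $f\otimes\psi$ or $g\otimes\psi$, according as $e$ is constant, rises or drops. The differential $d$ is the sum of the edge maps, where the edge changing crossing $j$ has the sign $\prod(-1)^{s_l}$, taken over the white crossings $l<j$.
\end{definition}

\begin{proposition}
We have $d^2=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:square} and the choice of signs, each square of signed maps $\varphi$ anticommutes. An edge map is $\varphi$ tensored with $1$, $f$ or $\frac12g$. Since $f\circ\frac12g=1$, the composite of these factors along a route depends only on its endpoints, unless the values of $e$ on the route are $0,1,0$. In that case we first attach a white arc $\beta$ and then cut a black arc $\gamma$, with $\gamma^*\equiv w_1$ on $B\cup\beta$. Since $B$ is orientable, $\gamma^*$ is even on $H_1(B)$, so $\gamma$ separates $B$. The square is therefore vanishing, and both routes give zero.
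\end{proof}

Changing the numbering or the co-orientations multiplies the edge signs by a $1$-cocycle on the cube. This is a coboundary, so the isomorphism class of the complex is unchanged. For the same reason, each face of the cube is the complex of a partial smoothing of $D$, up to a grading shift. We define $\OKh^\alpha_i(L)$ to be the homology of $C^\alpha(D)$ for the coloring of index $i$.

\subsection{Well-definedness of the homology}\label{sec:well}

Let $B^\circ$ be obtained from a shading $B$ by reversing the color of a small disc disjoint from $\partial B$, with boundary $O$. Then $e(B^\circ)=e(B)$. Define $T^+\subset T(B^\circ)$ to be $T(B)$ if the new disc is black, and $[O]\wedge T(B^\circ)$ if it is white. Let $T^-=T(B^\circ)/T^+$.

\begin{lemma}\label{lem:circle}
Saddles away from $O$ preserve $T^+$. Merging $O$ with another circle restricts to an isomorphism on $T^+$. Splitting off $O$ induces an isomorphism onto $T^-$.
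\end{lemma}

\begin{proof}
If the disc is black, then $\Hz(B^\circ)=\Hz(B)\oplus\Z u$, where $u$ is the disc minus the other component involved. The merge sets $u=0$ and the split multiplies by $\pm u$. If the disc is white, let $\gamma$ be the black arc from $O$ to the other circle involved. Then $\gamma^*[O]=\pm1$, so $Z(B^\circ)=\ker\gamma^*\oplus\Z[O]$. The merge contracts with $\gamma^*$, and the split is induced by the inclusion of $\ker\gamma^*$. For the first statement, an arc $\zeta$ away from $O$ has $u_\zeta$ not involving the disc and $\zeta^*[O]=0$, whenever these are defined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Two diagrams of $L$ are related by isotopies of $\rp2$ and the three usual Reidemeister moves \cite{Dr}. Write $[w]$ for the face on which the crossings of a move are smoothed according to the word $w$. If this creates a small circle, let $[w]^+$ and $[w]^-$ be the subcomplex and quotient given by Lemma \ref{lem:circle}.

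\emph{Move I.} Let $D_1$ be $D$ with an extra small circle. For the positive kink the complex is the cone of the merge $C^\alpha(D_1)\to C^\alpha(D)$. It is quasi-isomorphic to its quotient $C^\alpha(D_1)^-$, which the split identifies with $C^\alpha(D)$. For the negative kink the complex is the cone of the split. It is quasi-isomorphic to its subcomplex $C^\alpha(D_1)^+$, which the merge identifies with $C^\alpha(D)$. The group $T^\pm$ is $T(B)$ shifted by $\pm1$, so the gradings agree.

\emph{Move II.} Let $[10]$ contain the small circle, so that $[01]$ is the complex of the simpler diagram. The subcomplex $S=[10]^+\oplus[11]$ is acyclic. In the quotient by $S$, the face $[01]$ is a subcomplex, with acyclic quotient $[00]\to[10]^-$.

\emph{Move III.} As in \cite{Ba}, we use a form of the move in which one side is a face of the other. Given move II, it suffices to compare the braids $\sigma_1\sigma_2\sigma_1\sigma_2^{-1}$ and $\sigma_2\sigma_1$, where the $0$-smoothing of $\sigma_j$ is the trivial braid. The second is the face $[0{*}{*}1]$ of the first. Small circles occur in $[101{*}]$ and $[{*}100]$. Consider the following list, which exhausts the complex:
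\[
\begin{array}{lll}
1.\ \ [1011]^+\to[1111],\quad&2.\ \ [1010]^+\to[1110],\quad&3.\ \ [1100]^+\to[1101],\\
4.\ \ [1001]\to[1011]^-,&5.\ \ [0{*}{*}1],&6.\ \ [0100]^+\to[0110],\\
7.\ \ [0010]\to[1010]^-,&8.\ \ [1000]\to[1100]^-,&9.\ \ [0000]\to[0100]^-.
\end{array}
\]
By Lemma \ref{lem:circle}, every displayed arrow is an isomorphism and every initial segment of the list is a subcomplex. Thus the first four entries form an acyclic subcomplex $S$. In the quotient by $S$, the face $[0{*}{*}1]$ is a subcomplex with acyclic quotient.

In moves II and III, passing from the simpler diagram to the face increases each of $|s|,n_+,n_-$ by one. Both gradings are therefore preserved.
\end{proof}

\subsection{Reduction mod 2}\label{sec:mod2}

Let $\overline V=\langle\bar v_+,\bar v_-\rangle$ over $\F$, with generators in degrees $\pm1$. An odd dyad $\alpha$ gives a dyad $\bar\alpha=(U_0/2,\ U_1/2\otimes\overline V,\ \bar f,\ \bar g)$ in the sense of \cite{Ch}, where
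\[\bar f(u)=f(u)\otimes\bar v_-,\qquad \bar g(u\otimes\bar v_+)=g(u),\qquad\bar g(u\otimes\bar v_-)=0.\]
For $\alpha=\ahm$ this is Chen's $\ahf$.

\begin{proposition}\label{prop:mod2}
The complex $C^\alpha(D)\otimes\F$ has a two-step filtration whose associated graded complex is Chen's $\widetilde{\mathit{CKh}}{}^{P,\bar\alpha}(D)$, for a white point $P$. In particular, the dimension of its homology is at most that of Chen's. If $U_1=0$, the two complexes are isomorphic.
\end{proposition}

\begin{proof}
Let $A$ be the $\F$-vector space on the circles of $\partial B$, and $A'$ the subspace of sums of evenly many circles. The lattice $Z(B)$ is generated by the boundary circles, with one relation for each orientable component of $B$. Evaluation on circles therefore identifies $Z(B)^*/2$ with the sums which have evenly many circles on each orientable black region. Sending a circle to its black region identifies the sums which have evenly many circles on each white region with $\Hz(B)/2$. Indeed, the dimensions agree, and the map is injective because a nonempty set of edges of a tree has at least two leaves. For the same reason, these two subspaces of $A$ meet trivially. Counting dimensions gives
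\[N(B)/2=A'\ \text{ if }e(B)=0,\qquad N(B)/2=A\ \text{ if }e(B)=1.\]

For a merge or split, the quotient map of Lemma \ref{lem:module} identifies the two circles involved. This is clear on $\Hz$. On $Z^*$ it holds because the single circle is homologous in $B^+$ to a signed sum of the other two. For a $1\to1$ bifurcation on a circle $C$, the quotient map preserves the coefficients of all other circles. It is therefore the projection $A\to A'$ along $C$.

Let $M$ be the circle through a marked point of $D$. Identify $\Lambda^*A'$ with $V^{\otimes(k-1)}$ as in \cite{Ch}, and identify $\Lambda^*A=\Lambda^*A'\oplus M\wedge\Lambda^*A'$ with $\overline V\otimes\Lambda^*A'$, the first summand corresponding to $\bar v_+$. By Lemma \ref{lem:module}, merges and splits are then Chen's maps. The $1\to1$ maps are
\begin{align*}
u\otimes\omega&\mapsto f(u)\otimes\bar v_-\otimes\omega+f(u)\otimes\bar v_+\otimes(C+M)\omega,\\
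u\otimes\bar v_+\otimes\omega&\mapsto g(u)\otimes\omega,\\
u\otimes\bar v_-\otimes\omega&\mapsto g(u)\otimes(C+M)\omega.
\end{align*}
These differ from Chen's only in the two terms containing $C+M$. Since $fg\equiv0$, the subspaces $\ker(f\bmod2)$ and $U_1/2\otimes\bar v_+$ define a subcomplex. Passing to the associated graded complex removes exactly those two terms.
\end{proof}

\begin{remark}
The extra terms vanish when the marked point lies on $C$. They are absent from \cite{Ch}, where the $1\to1$ maps are computed for a single circle, but Section \ref{sec:d1} shows that the Floer differential contains them. We do not know whether they ever change the homology.
\end{remark}

\subsection{Alternating links and an example}\label{sec:alt}

A diagram is alternating if all its crossings have the same color. Suppose also that all its regions are discs. Then the black Tait graph $G$ is connected, and $B_s$ retracts to a spanning subgraph of $G$. Let $\tau(G)$ be the number of spanning trees.

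\begin{proposition}\label{prop:alt}
For such a diagram, the homology of $C^{\ahm}(D)$ over a field of characteristic different from $2$ has dimension at most $4\tau(G)$.
\end{proposition}

\begin{proof}
Over such a field, $U_0=\ker f\oplus\langle\frac12g(1)\rangle$. So the complex is the sum of three copies of $C^{\alpha_0}(D)$ and one copy of the complex with $T(B_s)$ at every vertex and $\varphi$ on every edge. Both kinds make sense for any connected graph $G$ with a class $w_1\in H^1(G;\Z/2)$. We show by induction that each has homology of dimension at most $\tau(G)$. This is clear if $G$ is a point.

If an edge $\varepsilon$ is neither a loop nor a bridge, the complex is the cone of a map between the complexes of $G\setminus\varepsilon$ and $G/\varepsilon$, and $\tau(G)=\tau(G\setminus\varepsilon)+\tau(G/\varepsilon)$. If $\varepsilon$ is a bridge, its edge map is the quotient by a vector $u$ or multiplication by $u$. It is surjective or injective, and its kernel or cokernel is the complex of $G/\varepsilon$. If $\varepsilon$ is a loop, its edge map adjoins the exterior generator $\varepsilon$ or contracts it, and we are left in the same way with the complex of $G\setminus\varepsilon$. The one exception is a loop with $w_1\ne0$ in $C^{\alpha_0}$. There the states containing $\varepsilon$ contribute zero, and we again get the complex of $G\setminus\varepsilon$.
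\end{proof}

For example, close the positive $2$-braid with $m\ge1$ crossings around a M\"obius band in $\rp2$. For the coloring of index $0$, the graph $G$ is one vertex with $m$ one-sided loops, and the crossings are white. The bound above is $4$. In Chen's complex for $\ahf$, the states $s\neq0$ have $e=1$ and $|s|$ circles. They form two copies of a complex whose Euler characteristic is, up to a shift,
\[\sum_{j\ge1}\binom mj(-q)^j(q+q^{-1})^{j-1}=\frac{(-q^2)^m-1}{q+q^{-1}}.\]
This has $m$ nonzero terms. The state $0$ contributes dimension $4$, and the differential on it has rank one. Hence Chen's homology has dimension at least $2m+2$.

\subsection{Other links in $\rp3$}\label{sec:other}

In a diagram of a homologically nontrivial link, every saddle is a merge or a split \cite[Section 2.7]{Ch}. So one can try to follow \cite{ORS} directly. Assign to a smoothing the exterior algebra on its circles, or on their differences. Let a merge identify two circles, and let a split multiply by the difference of the two new circles. The problem is to choose the signs.

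\begin{proposition}\label{prop:no}
There is a six-crossing diagram of a homologically nontrivial link in $\rp3$ for which no rescaling of these edge maps by units gives $d^2=0$, over any commutative ring with $2\ne0$.
\end{proposition}

\begin{proof}
Let the all-$0$ smoothing be a projective line $\mathbb R/180\Z$. Its complement is a disc with boundary $\mathbb R/360\Z$. Take the six disjoint arcs $1,2,3,1',2',3'$ in this disc with endpoints
\[\{0,90\},\ \{120,210\},\ \{240,330\},\ \{175,185\},\ \{295,305\},\ \{55,65\}.\]
Call two arcs linked if their endpoints alternate on the line. Then $1,2,3$ are pairwise linked, and $j'$ is linked only with $j$. Orient the arcs and redraw them as chords of an oriented disc bounded by the line. Let $z_{ij}=-z_{ji}$ be their intersection numbers. Let a split along $j$ multiply by $y_j$, the circle on its right minus the circle on its left.

Suppose that units have been chosen with $d^2=0$. Write $\langle ij\cdots\rangle$ for the product of the units along the path from the all-$0$ state which changes $i$, then $j$, and so on. For linked $i,j$ put $\mu_{ij}=z_{ij}\langle ij\rangle/\langle ji\rangle$, so that $\mu_{ij}\mu_{ji}=-1$.

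Let $i$ be linked with $j$ and $k$, where $j$ and $k$ are unlinked. After all three saddles, $y_k=-z_{ij}z_{ik}y_j$. Evaluating four squares on the element $1$ gives
\[\langle jik\rangle=-\langle jki\rangle=-\langle kji\rangle=\langle kij\rangle,\qquad z_{ij}\langle ijk\rangle=z_{ik}\langle ikj\rangle.\]
Hence $\mu_{ij}=\mu_{ik}$. Taking $k=i'$, we see that for distinct $i,j\in\{1,2,3\}$ the unit $\mu_{ij}=\mu_i$ depends only on $i$. Thus $\mu_1\mu_2=\mu_2\mu_3=\mu_3\mu_1=-1$, and $(\mu_1\mu_2\mu_3)^2=-1$.

On the other hand, let $\{i,j,k\}=\{1,2,3\}$. After the saddle $i$, the other two are a merge followed by a split, in either order. So $\langle ijk\rangle=\pm\langle ikj\rangle$, and
\[\mu_1\mu_2\mu_3=\pm\frac{\langle123\rangle\langle231\rangle\langle312\rangle}{\langle213\rangle\langle321\rangle\langle132\rangle}=\pm1.\]
Therefore $1=-1$.
\end{proof}

This rules out the cube construction, but not a theory of some different form.

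\section{Floer homology of branched double covers of $\rp3$}

\subsection{The branched double covers}\label{sec:covers}

A compact surface $F\subset\rp3$ determines a double cover branched over $\partial F$, whose monodromy is intersection with $F$ mod $2$. It is the union of two sheets $X_\pm$, each a copy of the manifold $X$ obtained by cutting $\rp3$ along $F$. Excision gives an exact sequence for the homology of this cover $Y$:
\begin{equation}\label{eq:seq}
H_2(\rp3,F)\to H_1(X_+)\to H_1(Y)\to H_1(\rp3,F)\to0.
\end{equation}
Here $H_2(\rp3,F)=\ker(H_1(F)\to H_1(\rp3))$, and $H_1(X)\cong H^2(\rp3,F)$ by duality. We give all covers the orientation opposite to the one lifted from $\rp3$. The black checkerboard surface of $D$ then gives $-\Sigma_i(L)$. A shading $B$ with $k$ boundary circles gives, by \cite[Lemma 3.4]{Ch},
\[Y_B\cong\begin{cases}\rp3\#\rp3\#(S^1\times S^2)^{\#(k-1)}&\text{if }e(B)=0,\\(S^1\times S^2)^{\#k}&\text{if }e(B)=1.\end{cases}\]
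A saddle lifts to a cobordism $W$, given by a $2$-handle attached along the preimage of its arc.

\begin{lemma}\label{lem:H1}
There is a natural isomorphism $H_1(Y_B)/\Tors\cong N(B)$. For a saddle, an element of the larger lattice and its image in the smaller one agree in $H_1(W)/\Tors$.
\end{lemma}

\begin{proof}
Take $F=B$ in \eqref{eq:seq}. A loop in $\rp2$ is essential exactly when it reverses orientation, so $H_2(\rp3,B)=Z(B)$. Linking numbers thus identify $H_1(X)/\Tors$ with $Z(B)^*$. Also $H_1(\rp3,B)/\Tors=\Hz(B)$. Since $b_1(Y_B)=\rk N(B)$, the first map in \eqref{eq:seq} has torsion image. The group $H_1(\rp3,B)=H_1(\rp2,B)$ is the homology of the white part relative to its boundary. Sending a white relative cycle to the difference of its two lifts splits the last map. This gives the isomorphism.

Let $B^-\subset B^+$ be the two shadings of a saddle. Away from the band, $W$ is a product. Loops in the complement of $B^+$, and white arcs for $B^+$, can be moved away from the band. They then give classes at the two ends which are homologous in $W$ and correspond under the quotient map. These classes generate the larger lattice, unless the band joins two components. In that case one more generator $\kappa$ is needed. It is the preimage of the core of the band, which bounds a disc in $W$.
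\end{proof}

Let $K\subset-\Sigma_i(L)$ be the preimage of the vertical arcs at the crossings. With suitable framings, surgery on $K$ according to $s\in\{0,1\}^n$ gives $Y_{B_s}$, and the surgery cobordisms are the lifted saddles. See \cite[Section 2]{OS} and \cite[Lemma 3.6]{Ch}.

\begin{lemma}\label{lem:K}
The class of $K$ in $H_1(\Sigma_i(L);\Z/2)$ is zero.
\end{lemma}

\begin{proof}
The two checkerboard surfaces meet along the vertical arcs. Cut the white one along these arcs and lift it to $X_+$. The two white corners at a crossing approach the black surface from opposite sides, so this chain has boundary $K+\tilde L$ mod $2$, where $\tilde L$ is the branch locus. A framing of $T\rp3$ lifts to a framing of $\Sigma_i(L)\setminus\tilde L$. The derivative of $z\mapsto z^2$ winds once around a meridian, so the resulting spin structure extends over no component of $\tilde L$. Hence $[\tilde L]$ is dual to $w_2(\Sigma_i(L))=0$.
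\end{proof}

\subsection{The link surgery spectral sequence}\label{sec:input}

All Floer groups have integer coefficients.

\begin{theorem}[{\cite[Theorem 1.5]{QY}}]\label{thm:QY}
Let $K$ be a framed link with $n$ ordered components in a closed oriented $3$-manifold $Y$. Let $Y_s$, for $s\in\{0,1\}^n$, be its surgeries, and $W_{ss'}$ the surgery cobordisms. There is a spectral sequence, depending only on $(Y,K)$, with
\[E^1=\bigoplus_s\HM(Y_s),\qquad d^1=\sum_{\text{edges}}\pm\HM(W_{ss'}).\]
It converges to a Floer group $\HM(Y;\Gamma_K)$ with local coefficients, whose isomorphism class depends only on $[K]\in H_1(Y;\Z/2)$. There are no local coefficients in $d^1$.
\end{theorem}

The construction follows \cite{Bl2,Sc}, and we use three of its features. Theorem \ref{thm:ss} needs only the first, and only Theorem \ref{thm:pages} needs the last.
\begin{enumerate}
\item[(S1)] If the signs in $d^1$ are absorbed into the homology orientations, the two routes around a square give opposite homology orientations of the composite cobordism.
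\item[(S2)] The spectral sequence comes from a complex $\bigoplus_s\mathcal X_s$ of free abelian groups, filtered by $|s|$. The differential has components $\mathcal X_s\to\mathcal X_{s'}$ only for $s\le s'$. These components, and the maps comparing the complex with that of $Y$, count monopoles on surgery cobordisms, and so are sums over spin$^c$ structures. Each face is, up to signs, the complex of the corresponding sublink in the partly surgered manifold.
\item[(S3)] Independence of the auxiliary choices holds at the chain level (compare \cite[Section 7]{Bl2}). That is, two choices are related by a filtered chain map which induces the canonical identification on each $\HM(Y_s)$, up to sign.
\end{enumerate}

We also use standard properties of monopole Floer homology \cite{KM}. For $Y_B$, the ``to'' version vanishes in non-torsion spin$^c$ structures, and $U$ acts surjectively on it. So $\HM(Y_B)$, the homology of the cone of $U$, is the kernel of $U$. In each torsion spin$^c$ structure it is free of rank one over $\Lambda^*(H_1/\Tors)$. We normalize gradings as in Heegaard Floer theory. Then cobordism maps have degree $(c_1^2-2\chi-3\sigma)/4$, and a generator has degree $b_1/2$ plus the correction terms $\pm\frac14$ of any $\rp3$ summands. Cobordism maps obey the composition law, and change sign with the homology orientation. They intertwine the actions of classes which agree in $H_1(W)/\Tors$, up to a sign depending only on the mod $2$ degree of the map.

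\subsection{The differential $d^1$}\label{sec:d1}

If $e(B)=0$, then $B$ lies in a ball, and one $\rp3$ summand of $Y_B$ lies in each sheet. Label the four torsion spin$^c$ structures by the signs of their two correction terms:
\[\la=(+,+),\quad\lb=(+,-),\quad\lc=(-,+),\quad\ld=(-,-).\]
The labels are independent of the ball: $\la$ and $\ld$ are recognized by their gradings, and $\lb$ and $\lc$ by the sheet which carries their difference from $\la$. The deck transformation exchanges $\lb$ and $\lc$. If $e(B)=1$, we give the unique torsion spin$^c$ structure both labels $\lb$ and $\lc$.

In both $C^{\ahm}(D)$ and $E^1$, the edge maps respect the lattice actions up to sign, by Lemmas \ref{lem:module} and \ref{lem:H1}. In the first complex the sign depends on the color of the crossing. In the second it depends only on whether the saddle is raising or lowering. Either way these signs form a cocycle on the cube. We may therefore negate the actions at suitable vertices so that all edge maps are linear.

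Choosing module generators $\theta_t$ now identifies $\HM(Y_{B_s})$ with $U_{e(B_s)}\otimes T(B_s)$. The unshifted quantum degree is twice the Floer degree. The \textbf{$t$-component} of an edge map is its component between summands with the same label $t$. In $C^{\ahm}(D)$, each of these is $\pm\psi$ and there are no others.

\begin{lemma}\label{lem:edge}
The same is true of the edge maps in $E^1$.
\end{lemma}

\begin{proof}
The cobordism $W$ is a single $2$-handle which changes $b_1$, so its intersection form is zero and its map has degree $-\frac12$. If $e$ changes, the summands $\la$ and $\ld$ then contribute nothing, by the gradings mod $\Z$. If $e=0$ at both ends, the two shadings lie in one ball, and spin$^c$ structures on $W$ preserve labels. So only $t$-components occur.

For a lowering saddle, the degree forces $\theta_t\mapsto p\,\theta'_t$ with $p\in\Z$. For a raising saddle it forces $\theta_t\mapsto x\theta_t'$ with $x\in N(B')$. Since $\kappa$ annihilates the image, $x=p\kappa$. In both cases the component is $p\psi$ up to sign, by linearity. It remains to show that $p=\pm1$.

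The link $\partial B$ bounds disjoint discs whose interiors miss $\rp2$, and hence miss the arc of the saddle. So a merge becomes a product cobordism when preceded by a birth, and a split becomes one when followed by a death. The same holds for their covers. Thus a merge induces a surjection and a split induces a split injection, giving $p=\pm1$.

Finally let $B^-\subset B^+$ be the shadings of a $1\to1$ bifurcation. Let $\gamma$ be the cocore of the band, and $\beta$ a short white arc going around one end of $\gamma$. Consider the square of $\beta$ and $\gamma$ starting at $B^+$. It is not vanishing, since $\gamma$ does not separate $B^+$. One route is, up to isotopy, $B^+\to B^-\to B^+$. Let $p_t$ and $p_t'$ be the integers of its two edges, for $t=\lb,\lc$. The other route is a split followed by a merge. By Lemma \ref{lem:square}, the composite of the maps $\psi$ on the second route is twice that on the first. The two Floer composites agree up to sign, so
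\[p_\lb p'_\lb+p_\lc p'_\lc=\pm2.\]
The deck transformation gives $|p_\lb|=|p_\lc|$ and $|p'_\lb|=|p'_\lc|$. So all four integers are $\pm1$.
\end{proof}

The equation $(d^1)^2=0$ says nothing about the signs around a vanishing square. We control these by comparing different diagrams. Two possibilities will remain, analogous to the types X and Y of \cite{ORS}, and as in $S^3$ they give isomorphic complexes.

\begin{proposition}\label{prop:E1}
The complex $(E^1,d^1)$ is isomorphic to $C^{\ahm}(D)$.
\end{proposition}

\begin{proof}
Let $Q$ be the cube, and $Q_j$ the union of the faces on whose vertices $e=j$. Enlarging a shading cannot decrease $e$. So $Q_0$ and $Q_1$, when nonempty, are star-shaped about the states with the smallest and the largest shading. By Lemma \ref{lem:edge}, the $t$-component of $d^1$ on an edge is a sign $\sigma_t$ times that of $d$. This defines $1$-cochains $\sigma_\la,\sigma_\ld$ on $Q_0$, and $1$-cochains $\sigma_\lb,\sigma_\lc$ on $Q$ which agree on $Q_1$. Let $\rho_t=\delta\sigma_t$ be the product of $\sigma_t$ around a square.

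\emph{Step 1: $\rho_t=1$ on non-vanishing squares.} The square anticommutes in both complexes, and the composite of the $t$-components along each route is nonzero. This gives the claim unless one route has $e$-values $1,0,1$. In that case the other has values $1,1,1$. Let $\epsilon_t$ be the product of $\sigma_t$ along the first route, and $\epsilon$ the product along the second. Anticommutativity gives $\epsilon_\lb+\epsilon_\lc=2\epsilon$, so all three signs agree.

\emph{Step 2: $\rho_t$ depends only on $t$ and on the isotopy class of the triple $(B,\beta,\gamma)$ defining the square.} By (S1), this triple determines the four signed Floer maps up to an even number of sign changes. The same holds for the four signed maps $\psi$. Changing a generator $\theta_t$ changes $\sigma_t$ on two edges of the square. Negating the lattice action at all four vertices changes it on the raising edges, of which there is an even number. Finally, an isotopy of $\rp2$ extends to $\rp3$ and lifts to the covers, preserving the sheets, the labels and the isomorphism of Lemma \ref{lem:H1}.

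\emph{Step 3: $\rho_t$ is constant on vanishing squares, and $\rho_\lb=\rho_\lc$.} A shading with three disjoint arcs is the all-$0$ smoothing of a diagram with three crossings. The product of $\rho_t$ over the six faces of its cube is $1$. So if exactly two faces are vanishing, they have the same value of $\rho_t$.

Let $(B,\beta,\gamma)$ be vanishing, with endpoints on the circle $C$. If there are other circles, join one of them to $C$ by an arc $\zeta$ disjoint from $\beta$ and $\gamma$. The square of $\beta,\gamma$ after the saddle $\zeta$ is still vanishing. The four faces involving $\zeta$ are not, by the last statement of Lemma \ref{lem:square}. Also $\zeta$ never changes $e$. So we may assume that $\partial B=C$. Up to isotopy there are then three possibilities:
\begin{enumerate}
\item[(I)] $B$ is a disc and $B\cup\beta$ is an annulus;
\item[(II)] $B$ is a disc and $B\cup\beta$ is a M\"obius band;
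\item[(III)] $B$ is a M\"obius band.
\end{enumerate}
Only (I) lies in $Q_0$, which settles $t=\la,\ld$. For $t=\lb,\lc$, start from (I) and add a white arc $\zeta$ such that $B\cup\zeta$ is a M\"obius band. If its ends lie on opposite sides of $\gamma$, there are exactly two vanishing faces, of types (I) and (II). If they lie on the same side, there are exactly two, of types (I) and (III). So $\rho_\lb$ and $\rho_\lc$ are constant. They are equal because a square of type (III) lies in $Q_1$.

\emph{Step 4: removing the signs.} Both complexes split into three summands, with labels $\la$, $\ld$ and $\{\lb,\lc\}$. Consider the algebra automorphism of each $T(B)$ which is $1$ on $\Hz(B)$ and $-1$ on $Z(B)$. Conjugating by it negates exactly those edge maps which are contractions. By the cases in the proof of Lemma \ref{lem:square}, a square has an odd number of such edges exactly when it is vanishing. Apply this automorphism on each summand whose constant is $-1$. Now every $\sigma_t$ is a cocycle, and hence the coboundary of a function on the vertices. Since $Q_1$ is connected or empty, the functions for $\lb$ and $\lc$ can be chosen to agree on $Q_1$. Rescaling the generators by these functions gives the isomorphism.
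\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Apply Theorem \ref{thm:QY} to $K\subset-\Sigma_i(L)$. By Lemma \ref{lem:K}, the limit is $\HM(-\Sigma_i(L))$. By Proposition \ref{prop:E1}, the second page is $\OKh^{\ahm}_i(L)$.
\end{proof}

\subsection{Sharpness and splitting}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Apply \eqref{eq:seq} to the black checkerboard surface $F$, which retracts to $G$. All regions are discs, so $G$ is connected and contains an essential cycle. Thus $H_1(\rp3,F)=0$, the lattice $Z=H_2(\rp3,F)$ has index two in $H_1(G)$, and $H_1(X)=Z^*$.

The first map in \eqref{eq:seq} pushes a cycle $y$ off $F$ to both sides, and is computed as in \cite{GL}. Up to a cycle in a ball disjoint from $F$, the result is the sum over the edges $\varepsilon$ of $\pm y_\varepsilon$ times the meridian of the band at $\varepsilon$. The signs agree because $D$ is alternating. So the map is given by the form $\pm\sum_\varepsilon x_\varepsilon y_\varepsilon$. By the matrix-tree theorem, its determinant has absolute value $\tau(G)$ on $H_1(G)$, and hence $4\tau(G)$ on $Z$. Since $\HM$ has Euler characteristic $\pm1$ in each spin$^c$ structure of a rational homology sphere,
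\[4\tau(G)=|H_1(\Sigma_i(L))|\le\dim\HM(-\Sigma_i(L))\le\dim E^2.\]
Proposition \ref{prop:alt} gives equality throughout.

(2) Take a generic projective line in $\rp2$ which meets $D$. The fibers over it, together with $*$, form a projective plane in $\rp3$. Its preimage $\Pi$ is a connected nonorientable surface disjoint from $K$. As $H^2(\Pi;\Z)=\Z/2$, restriction to a neighborhood of $\Pi$ divides the spin$^c$ structures on $\Sigma_i(L)$, and on each $Y_{B_s}$, into two classes. Two structures are in the same class exactly when their difference projects to zero in $H_1(\rp3)$. Every surgery cobordism contains $\Pi\times I$, so by (S2) the spectral sequence and its limit split accordingly.

At a state with $e=0$, the structures $\la,\ld$ lie in one class and $\lb,\lc$ in the other. By Lemma \ref{lem:edge} and the connectedness of $Q$, the class of $\lb$ is the same at all states. The other class therefore consists of the summands $\la$ and $\ld$. Each of these is a copy of $C^{\alpha_0}(D)$.
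\end{proof}

\subsection{Invariance of the higher pages}

Each $\mathcal X_s$ is a free complex with free homology, so it deformation retracts onto its homology. By the homological perturbation lemma, we may replace the filtered complex by a complex $\mathcal X(D)$ with underlying group $C^{\ahm}(D)$. Its differential is $d$ plus terms from $s$ to states $s'>s$ with $|s'|\ge|s|+2$. This replacement commutes with passing to faces. The \textbf{leading term} of a filtered map is its part preserving $|s|$.

To repeat the proof of Theorem \ref{thm:inv}, we need a subcomplex to play the role of $T^+$. We build one from saddle maps alone. Note that the identification in Proposition \ref{prop:E1} preserves the subgroups $T^+$, whichever choices are made. Let $D_k$ be a nonempty diagram $D$ with $k$ small circles placed in a row beside one of its edges.

\begin{lemma}\label{lem:birth}
The complex $\mathcal X(D_1)$ has a subcomplex $\mathcal X^+$ whose associated graded group is $C^{\ahm}(D_1)^+$.
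\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the lattice classes of parallel short arcs from the edge to the small circles. As a group, $\mathcal X(D_k)=P_k\oplus J_k$. Here $P_k\cong C^{\ahm}(D)$ is the intersection of the subgroups $T^+$ of the $k$ circles, and $J_k$ is the sum of the images of the $x_j$.

There are three merges from $D_2$ to a diagram isotopic to $D_1$: we can merge the first circle into $D$, the second into $D$, or the two circles together. They send $(x_1,x_2)$ to $(0,x_1)$, $(x_1,0)$ and $(x_1,x_1)$. Each relates the two smoothings of the last crossing of a diagram with one more crossing. By (S2) and (S3) we get filtered maps $m_1,m_2,m_3:\mathcal X(D_2)\to\mathcal X(D_1)$, which commute with the differentials up to a common sign. Their leading terms are the cobordism maps, up to signs.

The three cobordisms become isotopic after merging the remaining circle into $D$, and this last merge is injective on $P_1$. So at each state the three leading terms restrict to the same isomorphism $P_2\to P_1$, up to sign. The relative signs do not depend on the state, since these are maps of complexes and all edge maps of $P_2$ are nonzero. Negating some of the $m_j$, we may assume that the restrictions agree. By linearity, the leading term of
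\[m_1+m_2-m_3\]
then maps $P_2$ isomorphically onto $P_1$ and kills $J_2$.

Apply this to $k$ pairs of circles in turn. We obtain a filtered map $\mathcal X(D_{2k})\to\mathcal X(D_k)$, commuting with the differentials up to sign, whose leading term maps $P_{2k}$ isomorphically onto $P_k$ and kills $J_{2k}$. Let $n$ be the number of crossings of $D$, put $l=2^{n+1}$, and consider the composite
\[\Psi:\mathcal X(D_l)\to\mathcal X(D_{l/2})\to\dots\to\mathcal X(D_1).\]
The image $P'_k$ of $P_l$ in $\mathcal X(D_k)$ has associated graded group $P_k$. So each induced map $\mathcal X(D_{2k})/P'_{2k}\to\mathcal X(D_k)/P'_k$ has zero leading term, and strictly raises the filtration. A composite of $n+1$ such maps is zero. Hence $P'_1$ is the whole image of $\Psi$, and is therefore a subcomplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pages}]
A filtered chain map which induces an isomorphism on $E^2$ induces one on every later page. So it suffices to lift the quasi-isomorphisms in the proof of Theorem \ref{thm:inv} to filtered maps.

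For move I, use $\mathcal X^+$ and $\mathcal X(D_1)/\mathcal X^+$. The merge $\mathcal X^+\to\mathcal X(D)$ and the split $\mathcal X(D)\to\mathcal X(D_1)/\mathcal X^+$ have invertible leading terms, so they are filtered isomorphisms.

For moves II and III, the acyclic subcomplexes were
\[S=[10]^+\oplus[11]\qquad\text{and}\qquad S=[1010]^+\oplus[1100]^+\oplus[1110]\oplus[1{*}{*}1].\]
Replace each term $[w]^+$ by the subcomplex of that face given by Lemma \ref{lem:birth}. Whenever $w$ occurs in $S$ and $w'>w$, the whole face $[w']$ lies in $S$. So the result is a subcomplex for the full differential. Every face above $[01]$, respectively $[0{*}{*}1]$, also lies in $S$, so this face is a subcomplex of the quotient. By (S2) it is the filtered complex of the simpler diagram. On $E^1$, the projection and the inclusion are the quasi-isomorphisms used before.
\end{proof}

\begin{remark}
Sections \ref{sec:d1} and 3.5 apply equally to diagrams in $S^2$, where $e=0$ always and there is only one label. This gives the independence of the diagram conjectured in \cite[Remark 1.8]{QY}. Together with \cite[Theorem 1.6]{QY}, it also shows that for a link contained in a ball, $\OKh_0^{\alpha_0}$ is the reduced odd Khovanov homology of \cite{ORS} in each homological degree.
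\end{remark}

\begin{remark}
To recover a spectral sequence from Chen's homology, filter $\mathcal X(D)\otimes\F$ by giving weight $2|s|+1$ to the subcomplex in Proposition \ref{prop:mod2}, and weight $2|s|$ to a complement. The differential raises weight by at least two, and the part which raises it by exactly two is Chen's differential for $\ahf$.
\end{remark}

\end{document}
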